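\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Adversarially Robust Moment Estimation from Threshold Alarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer, Jayaram, Woodruff and Yogev showed that the number of distinct
elements of an insertion-only stream, and its moments $F_p$ for $0<p\le 2$, can
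be $(1\pm\eps)$-approximated against an adaptive adversary with a space overhead
of roughly $\eps^{-1}\log\eps^{-1}$. Their proof switches among copies of two
intricate static tracking algorithms.

We give a short proof of the same bounds, in all parameters, that uses no static
tracking algorithm. Each of our sketches watches one fixed threshold, rings once,
and is discarded. A moving window of such sketches both hides the randomness from
the adversary and finds the scale of the answer. As a result, the extractor-based
samplers, compressed counters, chaining and FT-mollification behind the known
proof are not needed. The only substantial result we quote is the Chernoff bound
for expander walks.
\end{abstract}

\section{Introduction}

A streaming algorithm summarizes a long sequence of updates in very little
memory. Such algorithms are usually randomized, and the usual analysis is
\emph{static}: it treats the input as independent of the algorithm's coins. This
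is no longer justified when whoever produces the input also reads the output.

\paragraph{The adversarial setting.}
In each of $m$ rounds, a computationally unbounded adversary who has seen all
earlier outputs inserts an item of $[n]$, and the algorithm answers with an
estimate. Let $f^{(t)}$ be the vector of item frequencies after round $t$, and let
$F_p(f)=\|f\|_p^p=\sum_a f_a^p$. For $p=0$ this is the number $\|f\|_0$ of
distinct items. An algorithm is \emph{robust} with failure probability $\delta$
if, against every adversary, all of its answers are accurate with probability at
least $1-\delta$.

\paragraph{The known proof.}
Ben-Eliezer, Jayaram, Woodruff and Yogev \cite{BJWY} obtain their robust
algorithms in three stages. They start from a \emph{strong tracker}, a static
algorithm that is accurate at all times. They make it robust by \emph{sketch
switching}, which spends one copy on each change of the output. They then reduce
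the number of copies by restarting old ones.

Most of the work lies in the first stage, which they quote from \cite{Bla,BDN}.
It is not obvious that this work can be avoided. For constant $\eps$, their bound
for distinct elements is $O(\log n+\log\delta^{-1})$ bits, and attaining that even
on a fixed stream is the main technical difficulty in B{\l}asiok's paper
\cite{Bla}. This suggests a question.
\begin{quote}\centering\em
Can the robust bounds be proved directly,\\ without first solving the static
tracking problem?
\end{quote}

\subsection{Our Results}

We show that they can. The two statements below are Theorems 1.1 and 1.4 of
\cite{BJWY}. Throughout, $0<\eps\le 1/2$, $0<\delta<1$, and
\[
\Lambda=\log\eps^{-1}+\log\delta^{-1}+\log\log n .
\]
Stored random bits count towards the space.

\begin{theorem}[Robust distinct elements; see Section~\ref{sec:f0}]\label{thm:f0}
There is a robust insertion-only algorithm which, with probability $1-\delta$,
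outputs a value in $(1\pm\eps)\|f^{(t)}\|_0$ for all $t\in[m]$, using
$O\big(\eps^{-1}\log\eps^{-1}\cdot(\eps^{-2}\Lambda+\log n)\big)$ bits.
\end{theorem}

\begin{theorem}[Robust $F_p$-estimation; see Section~\ref{sec:fp}]\label{thm:fp}
Fix $0<p\le2$. There is a robust insertion-only algorithm which, with probability
$1-\delta$, outputs a value in $(1\pm\eps)\|f^{(t)}\|_p$ for all $t\in[m]$, using
$O(\eps^{-3}\log\eps^{-1}\cdot\Lambda\log n)$ bits.
\end{theorem}

\paragraph{The idea.}
A tracker has to work at every scale, although under sketch switching each copy
is consulted at only one. We tell each sketch its scale when we start it. It then
only has to be an \emph{alarm}, which rings when the answer passes a given
threshold. The thresholds form a geometric ladder, and we output the highest one
whose alarm has rung.

This shortens the robustness argument. An alarm reveals nothing before it rings
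and is not used afterwards, so it faces a fixed stream, even if it was started
late. We need no flip number, rounding lemma or separate restart argument. A
reader willing to quote the same trackers as \cite{BJWY} gets both theorems from
Lemma~\ref{lem:ladder} alone.

The larger saving is that the trackers can be dropped. At a known threshold
$\theta$, it is enough to average copies of a bounded random variable with mean
about $e^{-F_p/\theta}$. For $p=0$ this variable is one bit, and for $p>0$ it is
the cosine of one counter. Table~\ref{tab} lists what is replaced.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.6cm}|p{5.2cm}|}
\hline
& \textbf{Known proof} & \textbf{This paper}\\ \hline\hline
Robustness & flip number, rounding lemma, induction over copies, restart argument
\cite{BJWY} & Lemma~\ref{lem:ladder}\\ \hline
$p=0$ & rough estimator, compressed counters, expander walks composed with
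extractor-based samplers, balls and bins under limited independence
\cite{KNW0,Bla} & one expander walk (Lemma~\ref{lem:probe}) and a variance
computation (Lemma~\ref{lem:f0})\\ \hline
$0<p\le2$ & FT-mollification for sums of stable variables, and a chaining
inequality \cite{KNWp,BPTree,BDN} & the same walk, a cubic Taylor expansion and
Cauchy--Schwarz (Lemmas~\ref{lem:taylor} and~\ref{lem:fp})\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

For completeness, Section~\ref{sec:general} also proves the two generic
transformations of \cite{BJWY}. We do not revisit that paper's other
applications or its attack on the AMS sketch.

\subsection{Other Previous Work}

Two ideas used here belong to \cite{BJWY}: a sketch that has not affected the
output sees a fixed stream, and a sketch may skip a light prefix. The later
expositions we know of \cite{Sap,DY,WZ26} also build on a strong tracker. So do the
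more elaborate methods of Hassidim et al.\ \cite{HKMMS} and of Woodruff and Zhou
\cite{WZ21}, which achieve a better dependence on $\eps$ than the theorems above.
Switching at preset thresholds appears in \cite{WZ21}, and Cohen et al.\
\cite{CGNS} switch among sketches tuned to different scales, all stored at once.
In the static setting, testing all thresholds in parallel is a standard way to
teach distinct elements \cite{Ind07}. Karayel \cite{Kar} removed the extractors
from \cite{Bla} by means of a two-stage expander walk and a new deviation bound,
while keeping compressed counters.

Our alarms are also built from known parts. Drawing seeds from an expander walk
follows \cite{Bla}. The one-bit test follows Bar-Yossef et al.\ \cite{BJKST}, with
two stages of hashing as in \cite{KNW0}. Stable sketches are due to Indyk
\cite{Ind06}, and the cosine estimator to Kane, Nelson and Woodruff \cite{KNWp}.
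Summing independent vectors of limited independence is a device from
pseudorandomness \cite{Kane}. Cutting the stream into light intervals and
conditioning on the magnitudes of the stable variables follows \cite{BDN}. Within
an interval we use the classical Rademacher--Menshov decomposition.

\section{Preliminaries}

As in \cite{BJWY}, the stream length and the frequencies are at most $\poly(n)$.
We process a weighted insertion as a run of unit insertions; showing the
adversary the intermediate outputs only helps it. So a stream consists of at most
$m=\poly(n)$ unit insertions, where $m\ge2$. We assume $\eps\ge1/n$, since
otherwise $f$ itself fits in the stated space. Implied constants may depend on
$p$. We write $x=y\pm z$ for $|x-y|\le z$.

On non-negative vectors,
\begin{equation}\label{eq:add}
F_p^{1/2}\text{ is subadditive for }0\le p\le2,\qquad
F_p^{2/p}\text{ is superadditive for }0<p\le2 .
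\end{equation}
Indeed, with powers taken coordinatewise and $0^0=0$, these functions are
$\|f^{p/2}\|_2$ and $\|f^2\|_{p/2}$. The first claim follows from
$(x+y)^{p/2}\le x^{p/2}+y^{p/2}$ and the triangle inequality, and the second from
$(x+y)^2\ge x^2+y^2$ and the reverse Minkowski inequality.

\subsection{Limited Randomness}

A pairwise or $4$-wise independent family of $n$ uniform $O(\log n)$-bit strings
can be stored in $O(\log n)$ bits. We also use the Chernoff bound for expander
walks \cite{Gil,Hea}, applied to the constant-degree graphs of \cite{GG}.

\begin{fact}\label{fact:walk}
For $r\ge1$ and $\gamma,\delta\in(0,1)$ there is $d=O(\gamma^{-2}\log(2/\delta))$
with the following property. From $r+O(d)$ random bits one can generate
$s_1,\dots,s_d\in\{0,1\}^r$, one after another in $O(r+\log d)$ working space, so
that for every $\varphi:\{0,1\}^r\to[-1,1]$ with uniform mean $\mu$,
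\[
\Pr\Big[\,\big|\tfrac1d\textstyle\sum_j\varphi(s_j)-\mu\big|\ge\gamma\Big]\le\delta .
\]
\end{fact}

\subsection{Roadmap}

Section~\ref{sec:tools} reduces robust estimation to alarms, and alarms to
bounded statistics that we call probes. Sections~\ref{sec:fp} and~\ref{sec:f0}
construct a probe for $p>0$ and for $p=0$, and can be read independently.
Section~\ref{sec:general} treats general functions and is not used elsewhere.

\section{Tools for Robustness}\label{sec:tools}

Fix $0<\eta\le1/2$ and put $b=1+\eta$. Let $g$ be a monotone subadditive function
on non-negative integer vectors, with $g(0)=0$ and $g(e_a)=1$ for every basis
vector $e_a$. An insertion raises $g$ by at most $1$, so $1\le g(f^{(t)})\le m$ for
$t\ge1$. By \eqref{eq:add}, $g=\sqrt{F_p}$ is such a function for $0\le p\le2$.

\subsection{A Ladder of Alarms}

\begin{definition}[Alarm]
An \emph{alarm} with threshold $\tau$ reads a stream and may ring after any
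update, at which point it stops. It \emph{errs} if it rings while $g<\tau$, or if
it has not rung after an update that makes $g\ge b\tau$. Here $g$ is evaluated on
the updates that the alarm has read.
\end{definition}

Let $N=\lceil\log_b m\rceil$ and $k=1+\lceil\log_b(2/\eta)\rceil$. For $j\le N$,
let $A_j$ be an alarm with threshold $b^j$ and independent coins, drawn when it is
started. For $j>N$, let $A_j$ never ring; it cannot err, since $b^j>m$.

\begin{algorithm}[ht]
$J\leftarrow0$; start $A_1,\dots,A_k$\\
\ForEach{update}{
  Feed it to $A_{J+1},\dots,A_{J+k}$\\
  \If{some of them ring}{
    $J\leftarrow$ the largest index that rang\\
    Discard all alarms of index at most $J$\\
    Start those of $A_{J+1},\dots,A_{J+k}$ that are not yet running
  }
  Output $b^J$
}
\caption{The ladder}\label{alg:ladder}
\end{algorithm}

\begin{lemma}[Ladder]\label{lem:ladder}
Suppose each $A_j$ errs with probability at most $\delta/N$ on every fixed stream.
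Then against every adversary, with probability at least $1-\delta$, the value
$J_t$ of $J$ after step $t$ satisfies
\[
b^{J_t}\le g(f^{(t)})\le b^{J_t+3}\qquad\text{for all }t\in[m].
\]
The algorithm stores only $J$ and $k=O(\eta^{-1}\log\eta^{-1})$ alarms.
\end{lemma}

\begin{proof}
Fix $j\le N$, and fix all coins, including the adversary's, except those of $A_j$.
Play the game with $A_j$ replaced by a dummy that never rings, and let $\pi$ be
the sequence of updates fed to the dummy. This is a fixed stream. The real game
is identical until $A_j$ rings, and $A_j$ reads nothing afterwards. So the real
input of $A_j$ is a prefix of $\pi$, and $A_j$ errs with probability at most
$\delta/N$. By a union bound, with probability $1-\delta$ no alarm errs. Assume
this, and write $J=J_t$.

The lower bound is clear if $J=0$. Otherwise $A_J$ rang on part of the stream, and
the bound follows by monotonicity.

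We prove the upper bound by induction from $t=0$. Suppose $A_{J+1}$ was started at
the end of step $s\le t$. It has not rung, so $g(f^{(t)}-f^{(s)})<b^{J+2}$. If
$s=0$ we are done. Otherwise $A_{J+1}$ had not been started by the end of step
$s-1$, which means $0\le J_{s-1}\le J-k$. By induction,
\[
g(f^{(s)})\le g(f^{(s-1)})+1\le 2b^{J-k+3}\le\eta\, b^{J+2}.
\]
Subadditivity now gives $g(f^{(t)})\le(1+\eta)b^{J+2}=b^{J+3}$.
\end{proof}

\begin{remark}
A strong tracker for $g$ with accuracy $\eta/3$ yields an alarm: ring when its
estimate reaches $(1+\eta/3)\tau$. With the trackers of \cite{Bla,BDN}, this
already proves Theorems~\ref{thm:f0} and~\ref{thm:fp}. Everything from here to
the end of Section~\ref{sec:f0} takes the place of those two citations.
\end{remark}

\subsection{Alarms from Averages}

Now let $g=\sqrt{F_p}$. To detect that $F_p$ has passed $\theta$, we wait for an
empirical average with mean about $e^{-F_p/\theta}$ to fall a little below
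$e^{-1}$. The second condition below keeps it from dipping there too early.

\begin{definition}[Probe]
Let $\theta\ge1$, and let $q\ge16$ be a power of two, both at most $\poly(n)$. A
\emph{probe} is a streaming algorithm with a uniform seed of $r\ge\log n$ bits. It
keeps $c\ge1$ further bits between updates, uses $O(r)$ working space, and outputs
$X_t\in[-1,1]$ after step $t$. On every fixed stream with $F_p\le9\theta$:
\begin{itemize}
\item[(P1)] $\E X_t=\exp(-F_p(f^{(t)})/\theta)\pm O(1/q)$ for every $t$;
\item[(P2)] the steps can be divided into at most $K$ intervals $I$, not depending
on the seed, such that $\E\min_{t\in I}X_t\ge\min_{t\in I}\E X_t-O(1/q)$ for each.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:probe}
Let $\tau\ge1$. A probe with $\theta=\tau^2$ and a suitable $q=O(1/\eta)$ yields an
alarm with threshold $\tau$ that errs with probability at most $\delta_0$ on every
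fixed stream and uses $O(r+c\,\eta^{-2}\log(2K/\delta_0))$ bits.
\end{lemma}

\begin{proof}
Put $\gamma=\eta/20$, so that $e^{-b^2}\le e^{-1-2\eta}\le e^{-1}-5\gamma$. Choose
$q$ so that the errors in (P1) and (P2) are at most $\gamma$. Run $d$ copies of the
probe, with seeds given by Fact~\ref{fact:walk} for accuracy $\gamma$ and failure
probability $\delta_0/(K+1)$. Ring when the average output is at most
$e^{-1}-3\gamma$. The seeds are regenerated at each update, which gives the space
bound.

Fix a stream, and cut it off at the first step $t^*$, if any, with $g\ge b\tau$.
Then $g\le b\tau+1\le3\tau$ throughout, so $F_p\le9\theta$. Apply (P2) to the prefix
on which $g<\tau$. Together with (P1), this gives
\[
\E\min_{t\in I}X_t\ge e^{-1}-2\gamma\ \text{ for each interval }I,
\qquad \E X_{t^*}\le e^{-1}-4\gamma .
\]
These are the means of at most $K+1$ fixed functions of the seed. With probability
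$1-\delta_0$, each empirical average differs from its mean by less than $\gamma$.
The alarm is then silent on every $I$, and has rung by step $t^*$.
\end{proof}

\section{$F_p$-Estimation}\label{sec:fp}

Fix $0<p\le2$. Let $w$ be a symmetric $p$-stable random variable, scaled so that
\begin{equation}\label{eq:stable}
\E\cos(wx)=\exp\big(-|x|^p/(q\theta)\big)\qquad(x\in\R).
\end{equation}
For each $j\in[q]$, take pairwise independent copies $(w_{ja})_{a\in[n]}$ of $w$
and $4$-wise independent uniform signs $(\sigma_{ja})_{a\in[n]}$. These $2q$
families are mutually independent. The probe maintains one counter
$\ip{z,f^{(t)}}$ and outputs its cosine:
\[
z_a=\sum_{j=1}^q\sigma_{ja}w_{ja},\qquad X_t=\cos\ip{z,f^{(t)}} .
\]
Each $j$ accounts for only $O(1/q)$ of the exponent $F_p/\theta$. It therefore
suffices to compute its contribution to first order, and constant independence is
enough for that.

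\begin{lemma}\label{lem:taylor}
Let $\xi_1,\dots,\xi_n$ be pairwise independent real random variables, and let
$\sigma_1,\dots,\sigma_n$ be $4$-wise independent uniform signs, independent of
$\xi$. Put $v=\sum_a\E(1-\cos\xi_a)$. Then
$\E\exp(\ii\sum_a\sigma_a\xi_a)=1-v\pm7v^2$.
\end{lemma}

\begin{proof}
Reducing modulo $2\pi$, assume $|\xi_a|\le\pi$, so that $\xi_a^2\le5(1-\cos\xi_a)$.
Condition on $\xi$ and renumber so that $|\xi_1|$ is largest. Put
$S=\sum_{a>1}\sigma_a\xi_a$ and $\rho=\sum_{a>1}\xi_a^2$. Expand
$e^{\ii S}=1+\ii S-S^2/2-\ii S^3/6\pm S^4/24$ and multiply by $e^{\ii\sigma_1\xi_1}$.
Each term of the main part involves at most four signs, and
$\E_\sigma S^4\le3\rho^2$. Hence
\[
\E_\sigma e^{\ii(\sigma_1\xi_1+S)}=(1-\rho/2)\cos\xi_1\pm\rho^2/8,
\qquad\text{while}\qquad
1-\sum_a(1-\cos\xi_a)=\cos\xi_1-\rho/2\pm\rho^2/24 .
\]
Since $1-\cos\xi_1\le\xi_1^2/2$, the two left sides differ by at most
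\[
\frac{\xi_1^2\rho}{4}+\frac{\rho^2}{6}\ \le\ \frac{\rho}{4}\sum_a\xi_a^2
\ \le\ \frac14\sum_a\xi_a^2\sum_{a'\ne a}\xi_{a'}^2 ,
\]
where the last step uses that $|\xi_1|$ is largest. The right side does not depend
on the numbering. By pairwise independence its expectation is at most $25v^2/4$.
\end{proof}

\begin{lemma}\label{lem:fp}
There is a probe for $F_p$ with $r=O(q\log n)$, $c=O(\log n)$ and
$K=O((q\log n)^{4/p})$.
\end{lemma}

\begin{proof}
\emph{Property (P1).} Write $f=f^{(t)}$ and $u=F_p(f)/(q\theta)\le9/q$. Apply
Lemma~\ref{lem:taylor} to $\xi_a=w_{1a}f_a$. By \eqref{eq:stable},
$u-u^2/2\le v\le u$, so
\[
\phi:=\E\exp\Big(\ii\sum_a\sigma_{1a}w_{1a}f_a\Big)=e^{-u}\pm8u^2 .
\]
The $q$ summands are independent and identically distributed, and both $\phi$ and
$e^{-u}$ have modulus at most $1$. Therefore
$\E X_t=\operatorname{Re}\phi^q=e^{-qu}\pm8qu^2=e^{-F_p(f)/\theta}\pm O(1/q)$.

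\smallskip
\emph{Property (P2).} Let $\ell=1+\lceil\log_2m\rceil$ and $\beta=\theta/(q\ell)^2$.
Group the steps by the integer part of $(F_p(f^{(t)})/\beta)^{2/p}$. This gives at
most $1+(3q\ell)^{4/p}$ intervals. Fix one of them, $I=[s,s']$, and put
\[
\Delta=f^{(s')}-f^{(s)},\qquad D=\max_{t\in I}|\ip{z,f^{(t)}-f^{(s)}}| .
\]
By \eqref{eq:add}, $F_p(\Delta)\le\beta$.

For each $0\le h<\ell$, cut the updates $s+1,\dots,s'$ into consecutive blocks of
length $2^h$, the last possibly shorter. Let $\Delta^Q$ be the frequency vector of
block $Q$. Every prefix of these updates is a disjoint union of at most $\ell$
blocks, so $D^2\le\ell\sum_Q\ip{z,\Delta^Q}^2$ by Cauchy--Schwarz. For each $h$, the
vectors $\Delta^Q$ are non-negative and sum to $\Delta$. Averaging over the signs
thus gives
\begin{equation}\label{eq:D}
\E_\sigma D^2\le\ell\sum_{j,a}w_{ja}^2\sum_Q(\Delta^Q_a)^2
\le\ell^2\sum_{j,a}(w_{ja}\Delta_a)^2 .
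\end{equation}
For real $y$ we have
$\min(1,y^2)\le7\big(1-\frac{\sin y}{y}\big)=7\int_0^1(1-\cos xy)\,dx$. With
\eqref{eq:stable}, this gives $\E\min(1,(w\Delta_a)^2)\le7\Delta_a^p/(q\theta)$. As
$\min(1,\cdot)$ is concave and subadditive on $[0,\infty)$, \eqref{eq:D} yields
\[
\E\min(1,D^2)\le\ell^2\sum_{j,a}\E\min\big(1,(w_{ja}\Delta_a)^2\big)
\le\frac{7\ell^2F_p(\Delta)}{\theta}\le\frac7{q^2}.
\]
Finally, $X_t\ge X_s-2\min(1,D)$ for all $t\in I$, so
$\E\min_{t\in I}X_t\ge\E X_s-6/q$.

\smallskip
\emph{Precision.} We discretize as usual \cite{Ind06,KNWp}. By \cite{CMS}, for
independent uniform $U\in(-\frac\pi2,\frac\pi2)$ and $V\in(0,1)$ we may take
\[
w=(q\theta)^{-1/p}\,\frac{\sin pU}{(\cos U)^{1/p}}
\left(\frac{\cos((1-p)U)}{\ln(1/V)}\right)^{(1-p)/p}.
\]
At distance at least $\zeta$ from the boundary of the rectangle, this function and
its gradient are bounded by $\poly(1/\zeta)$. So for any constant $C$, the leading
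$O(\log n)$ bits of the two uniform variables give an $O(\log n)$-bit number within
$n^{-C}$ of $w$, except with probability $n^{-C}$. The probe draws only these
leading bits, pairwise independently within each family. Appending independent
trailing bits couples it to the exact probe analyzed above. For large $C$, all
outputs of the two agree to within $1/q$, except with probability $1/q$. This
preserves (P1) and (P2). The counter and each of the $2q$ families take $O(\log n)$
bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Take $\eta=p\eps/6$ and $\delta_0=\delta/N$. Then $\log(2K/\delta_0)=O(\Lambda)$, so
Lemmas~\ref{lem:probe} and~\ref{lem:fp} give alarms of $O(\eps^{-2}\Lambda\log n)$
bits. The ladder stores $O(\eps^{-1}\log\eps^{-1})$ of them. We report $b^{2J/p}$.
By Lemma~\ref{lem:ladder}, its ratio to $\|f^{(t)}\|_p=g(f^{(t)})^{2/p}$ lies between
$b^{-6/p}\ge1-\eps$ and $1$.
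\end{proof}

\section{Distinct Elements Estimation}\label{sec:f0}

For $p=0$, the probe marks about a $1/\theta$ fraction of the items and remembers
whether a marked item has arrived. The marking is done in two stages to keep the
seed short.

\begin{lemma}\label{lem:f0}
There is a probe for $F_0$ with $r=O(\log n+q\log q)$ and $c=K=1$.
\end{lemma}

\begin{proof}
Let $R$ be the least power of two with $R\ge q\theta$. Put $B=\min(R,q^3)$ and
$s=\lceil R/\theta\rceil\le2q$. The seed consists of a pairwise independent
$h:[n]\to[R]$ and independent uniform cells $y_1,\dots,y_s\in[B]$. The output is $1$
until an item $a$ with $h(a)\in\{y_1,\dots,y_s\}$ arrives, and $0$ from then on. It
never increases, so (P2) holds with one interval.

For (P1), let $A$ be the set of items seen by step $t$, and let $\nu=|A|/R\le9/q$.
Put
\[
Y=\frac{|h(A)\cap[B]|}{B},\qquad Z=\frac{|\{a\in A:h(a)\in[B]\}|}{B},
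\]
so that $\E X_t=\E(1-Y)^s$. By pairwise independence, $\E Z=\nu$ and
$\operatorname{Var}Z=\frac\nu B(1-\frac BR)\le\nu/q^3$. Moreover, $B(Z-Y)$ is
non-negative and at most the number of pairs of $A$ that collide in $[B]$, so
$\E(Z-Y)\le\nu^2/2$. Hence $\E|Y-\nu|=O(q^{-2})$. The function $(1-y)^s$ is
$s$-Lipschitz on $[0,1]$, and $s\nu=|A|/\theta\pm\nu$. Therefore
\[
\E X_t=(1-\nu)^s\pm O(1/q)=e^{-s\nu}\pm O(s\nu^2+1/q)=e^{-|A|/\theta}\pm O(1/q).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f0}]
Take $\eta=\eps/6$ and $\delta_0=\delta/N$. Lemmas~\ref{lem:probe} and~\ref{lem:f0}
give alarms of $O(\eps^{-2}\Lambda+\log n)$ bits, and the ladder stores
$O(\eps^{-1}\log\eps^{-1})$ of them. We report $b^{2J}$. By Lemma~\ref{lem:ladder},
its ratio to $\|f^{(t)}\|_0$ lies between $b^{-6}\ge1-\eps$ and $1$.
\end{proof}

\section{General Functions}\label{sec:general}

We close with the two generic transformations of \cite{BJWY}, in which a tracker
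is part of the hypothesis. The algorithms and ideas in this section are theirs;
we only condense the argument.

Let $g:\R^n\to\R$ be arbitrary, and confine the adversary to some class of streams
of length $m$, possibly with deletions. The \emph{flip number} is the largest
$\lambda$ for which some stream in the class has steps $0\le t_1<\dots<t_\lambda$
with $g(f^{(t_{j-1})})\notin(1\pm\eps/8)\,g(f^{(t_j)})$ for all $j>1$.

\begin{theorem}[Sketch switching and computation paths \cite{BJWY}]
Let $0<\eps<1$. Suppose that for each $\delta_0>0$ there is an algorithm using
$L(\delta_0)$ bits whose outputs on any fixed stream of the class are all within
$(1\pm\eps/8)g(f^{(t)})$, with probability $1-\delta_0$. Then $g$ can be robustly
$(1\pm\eps)$-approximated with failure probability $\delta$
\begin{itemize}
\item[(i)] in $O(\lambda L(\delta/\lambda))$ bits;
\item[(ii)] by one copy with $\delta_0=\delta/P$, where
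$P=\sum_{j<\lambda}\binom mjT^j$, if the outputs take at most $T$ values.
\end{itemize}
\end{theorem}

\begin{proof}
Publish a value $y$, initially $g(0)$. After each update, consult a copy, and
replace $y$ by its estimate $v$ if $|y-v|>\frac\eps2|v|$. For (i), run $\lambda$
copies and move to the next after each replacement. For (ii), always consult the
same copy.

Suppose all estimates consulted so far are accurate. Let $u$ be the current value
of $g$, and $u'$ its value when $y$ was last set. If $|u'-u|\le\frac\eps8|u|$, then
\[
|y-v|\le\tfrac\eps8(|u'|+2|u|)\le\tfrac\eps8\big(3+\tfrac\eps8\big)|u|
\le\tfrac\eps2\big(1-\tfrac\eps8\big)|u|\le\tfrac\eps2|v|,
\]
and $y$ is kept. So step $0$ and the replacement steps form a sequence as in the
definition of $\lambda$, and there are fewer than $\lambda$ replacements. Also, the
published value is within $\frac\eps2|v|+\frac\eps8|u|\le\eps|u|$ of $u$.

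It remains to bound the probability of a first inaccurate estimate. Fix the
adversary's coins. In (i), that estimate comes from some copy $j\le\lambda$. The
input so far is a prefix of the stream produced when copy $j$ is forbidden to
replace $y$, and that stream is independent of copy $j$. In (ii), the earlier
outputs are a prefix of one of at most $P$ sequences with fewer than $\lambda$
replacements, and each such sequence determines one stream. A union bound over
the $\lambda$ copies, or over the $P$ streams, finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BJKST} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar, D.~Sivakumar and
L.~Trevisan. Counting distinct elements in a data stream. \emph{RANDOM}, 2002.

\bibitem{BJWY} O.~Ben-Eliezer, R.~Jayaram, D.~P.~Woodruff and E.~Yogev. A
framework for adversarially robust streaming algorithms. \emph{J.~ACM}, 2022.
arXiv:2003.14265.

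\bibitem{Bla} J.~B{\l}asiok. Optimal streaming and tracking distinct elements with
high probability. \emph{SODA}, 2018. arXiv:1804.01642.

\bibitem{BDN} J.~B{\l}asiok, J.~Ding and J.~Nelson. Continuous monitoring of
$\ell_p$ norms in data streams. \emph{APPROX/RANDOM}, 2017. arXiv:1704.06710.

\bibitem{BPTree} V.~Braverman, S.~Chestnut, N.~Ivkin, J.~Nelson, Z.~Wang and
D.~P.~Woodruff. BPTree: an $\ell_2$ heavy hitters algorithm using constant memory.
\emph{PODS}, 2017.

\bibitem{CMS} J.~M.~Chambers, C.~L.~Mallows and B.~W.~Stuck. A method for
simulating stable random variables. \emph{J.~Amer.\ Statist.\ Assoc.}, 1976.

\bibitem{CGNS} E.~Cohen, E.~Gribelyuk, J.~Nelson and U.~Stemmer. Adaptively robust
resettable streaming. arXiv:2601.21989, 2026.

\bibitem{DY} E.~Dogariu and J.~Yu. Robust streaming, sampling, and a perspective
on online learning. arXiv:2312.01634, 2023.

\bibitem{GG} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized
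superconcentrators. \emph{J.~Comput.\ Syst.\ Sci.}, 1981.

\bibitem{Gil} D.~Gillman. A Chernoff bound for random walks on expander graphs.
\emph{SIAM J.~Comput.}, 1998.

\bibitem{HKMMS} A.~Hassidim, H.~Kaplan, Y.~Mansour, Y.~Matias and U.~Stemmer.
Adversarially robust streaming algorithms via differential privacy.
\emph{NeurIPS}, 2020. arXiv:2004.05975.

\bibitem{Hea} A.~Healy. Randomness-efficient sampling within $NC^1$.
\emph{Comput.\ Complexity}, 2008.

\bibitem{Ind06} P.~Indyk. Stable distributions, pseudorandom generators,
embeddings, and data stream computation. \emph{J.~ACM}, 2006.

\bibitem{Ind07} P.~Indyk. Sketching, streaming and sub-linear space algorithms.
Course notes, MIT, 2007.

\bibitem{Kane} D.~M.~Kane. A small PRG for polynomial threshold functions of
Gaussians. \emph{FOCS}, 2011.

\bibitem{KNWp} D.~M.~Kane, J.~Nelson and D.~P.~Woodruff. On the exact space
complexity of sketching and streaming small norms. \emph{SODA}, 2010.

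\bibitem{KNW0} D.~M.~Kane, J.~Nelson and D.~P.~Woodruff. An optimal algorithm for
the distinct elements problem. \emph{PODS}, 2010.

\bibitem{Kar} E.~Karayel. An embarrassingly parallel optimal-space cardinality
estimation algorithm. arXiv:2307.00985, 2023.

\bibitem{Sap} S.~Sapir. Adversarially robust streaming, flip-number and sketch
switching. Lecture~5 of \emph{Sublinear Time and Space Algorithms}, Weizmann
Institute.

\bibitem{WZ21} D.~P.~Woodruff and S.~Zhou. Tight bounds for adversarially robust
streams and sliding windows via difference estimators. \emph{FOCS}, 2021.
arXiv:2011.07471.

\bibitem{WZ26} D.~P.~Woodruff and S.~Zhou. The adversarial robustness of sketching
and streaming algorithms, Section~3.3. arXiv:2607.14432, 2026.

\end{thebibliography}
\end{document}
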